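\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Second-order asymptotics for the Green function in a cone]
{Second-order asymptotics for the Green function of a random walk in a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand the Green function of a centered lattice random walk killed on leaving a cone one order beyond its known leading term. The result covers all convex cones and holds under an optimal tail condition. The new term is given explicitly by the third moments of the walk and its mean overshoot across the boundary. In general no further term exists, even for the simple random walk in a rotated quadrant. For planar wedges with rational sides we obtain a complete expansion.
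\end{abstract}

\maketitle

\section{Introduction, main results and discussion}

Let $X(1),X(2),\ldots$ be independent copies of a random vector $X$ in $\R^d$, $d\ge2$, and put $S(n)=X(1)+\dots+X(n)$. Let $K$ be the open cone spanned by a domain $\Sigma$ of the unit sphere. The exit time and the Green function of the walk started at $x\in K$ are
$$
\tau_x=\inf\{n\ge1:x+S(n)\notin K\},\qquad
G_K(x,y)=\sum_{n\ge0}\pr(x+S(n)=y,\tau_x>n).
$$
For centered lattice walks, Duraj and Wachtel \cite{DuW} proved that
\begin{equation}\label{lead}
G_K(x,y)\sim cV(x)u(y)|y|^{2-d-2p}
\end{equation}
when $y$ tends to infinity well inside $K$. Here $u$ is the positive harmonic function of $K$, $p$ is its degree, and $V$ is its discrete counterpart, constructed by Denisov and Wachtel \cite{DW15}. The leading term along the boundary of a convex $C^2$ cone is also found in \cite{DuW}. Our aim is to determine the error in \eqref{lead}, and to decide how far the expansion can be continued.

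Write $\delta(z)=\dist(z,\R^d\setminus K)$. We always assume the following about the cone.
\begin{itemize}
\item {\it Exterior ball assumption:} $\Sigma$ is a connected Lipschitz domain with non-empty boundary, and for some $r_0\in(0,1]$ every point of $\partial\Sigma$ lies on the boundary of an open ball of radius $r_0$ disjoint from $K$.
\end{itemize}
This holds for every convex cone $K\ne\R^d$ and whenever $\Sigma$ is a $C^2$ domain. Let $m_j$ be orthonormal Dirichlet eigenfunctions of $\Sigma$, with $m_1>0$. Write the eigenvalues as $p_j(p_j+d-2)$, where $0<p_1<p_2\le\cdots$. Define
$$
u_j(z)=|z|^{p_j}m_j(z/|z|),\qquad
u_j^*(z)=\frac{2}{2p_j+d-2}\,|z|^{2-d-p_j}m_j(z/|z|)
$$
in $K$, and extend these functions by zero. Put $p=p_1$, $u=u_1$, $u^*=u_1^*$ and $\beta=2p+d-2$. The Green function of Brownian motion in $K$ is
\begin{equation}\label{gK}
g_K(z,y)=\sum_ju_j(z)u_j^*(y),\qquad |z|<|y|.
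\end{equation}

For $R\ge1$ put
$$
\varkappa_0(R)=\int_1^{2R}t^{1-p}\,dt,\qquad
\varkappa(R)=\int_1^{2R}\varkappa_0(t)\,t^{1-d}\,dt .
$$
Our standing assumptions on the walk are these.
\begin{itemize}
\item {\it Normalisation assumption:} $X$ has zero mean and identity covariance.
\item {\it Moment assumption:} $\e|X|^3<\infty$ and $\varkappa_0(R)\pr(|X|>R)=o(R^{-p-1})$.
\item {\it Lattice assumption:} the support of $X$ generates a lattice $\Lambda_0$ of covolume $c_\Lambda$. The points $x,y$ belong to a fixed coset $\Lambda$ of $\Lambda_0$.
\end{itemize}

We now describe the terms of the expansion. Let
$$
I=\{j:p_j<p+1\},\qquad I_0=\{j:p_j=p+1\},
$$
and let $Df(z)=\e f(z+X)-f(z)-\frac12\Delta f(z)$. Fix a smooth radial $\chi:\R^d\to[0,1]$ which equals $1$ for $|z|\le1$ and $0$ for $|z|\ge2$. We shall see that
$$
V_j(x)=\lim_{n\to\infty}\e[u_j(x+S(n));\tau_x>n]=u_j(x)+\sum_zG_K(x,z)Du_j(z)
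$$
exists for $j\in I$. In particular $V_1=V$. For $j\in I_0$ the series may diverge, and we truncate it:
$$
V_j(x;R)=u_j(x)+\sum_zG_K(x,z)D\big(u_j\,\chi(\cdot/R)\big)(z).
$$
Setting $V_j(x;R)=V_j(x)$ for $j\in I$, we define the remainder $\cR$ by
\begin{equation}\label{defR}
G_K(x,y)=c_\Lambda\sum_{j\in I\cup I_0}V_j(x;|y|)\,u_j^*(y)+\cR(x,y).
\end{equation}

For a unit vector $\nu$ and $t>0$, let $\cO_\nu(t)$ be the absolute value of $t+S(n)\cdot\nu$ at the first time when this sequence is non-positive. Put
$$
\ell(\nu)=\lim_{t\to\infty,\ t\in\Lambda\cdot\nu}\e\,\cO_\nu(t).
$$
The size $H$ of the first strict descending ladder height of $S(n)\cdot\nu$ has $\e H^2<\infty$ by \cite{Lai}, so the limit exists by the renewal theorem. Call $\nu$ {\it rational} if $\Lambda_0\cdot\nu$ is discrete. For irrational $\nu$ the limit may be taken over all real $t$, and $\ell(\nu)=\e H^2/(2\e H)$. If $\Lambda\cdot\nu=h\Z$, then $\ell(\nu)=\e H^2/(2\e H)-h/2$.

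From now on $\nu$ is the inner normal of $K$, which exists almost everywhere for the surface measure $dS$. To identify $\cR$ we use one more condition.
\begin{itemize}
\item[(F)] Almost every point of $\partial K$ with rational normal has a neighbourhood in which $\partial K$ is flat.
\end{itemize}
Planar wedges satisfy (F). So do all convex cones, because there are countably many rational normals, and the relative boundary of each corresponding face is a null set. Define
\begin{align*}
\cB(f)&=\frac16\int_Ku^*\,Qf\,dz+\frac12\int_{\partial K}\ell(\nu)\,\partial_\nu u^*\,\partial_\nu f\,dS,
\qquad Q=\e(X\cdot\nabla)^3,\\
W(y)&=\cB\Big(g_K(\cdot,y)-\sum_{j\in I}u_j^*(y)u_j-\chi(\cdot/|y|)\sum_{j\in I_0}u_j^*(y)u_j\Big).
\end{align*}
Near the pole $y$, the operator $Q$ acts in the sense of distributions. The function $W$ is continuous in $K$ and homogeneous of degree $1-d-p$.

\begin{theorem}\label{thm:deep}
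Let $s\in[0,1]$, and assume one of the conditions
\begin{align}
\varkappa(R)\,\pr(|X|>R)&=o(R^{2-d-p-s}),\qquad R\to\infty,\label{T}\\
\varkappa_0(|v|)\,\pr(X=v)&=o(|v|^{-d-p-s}),\qquad |v|\to\infty.\label{Lo}
\end{align}
Fix $x\in K$ and let $|y|\to\infty$.
\begin{itemize}
\item[(a)] Uniformly in $y\in K$, one has $\cR(x,y)=o(|y|^{2-d-p-s})$ if $s<1$, and $\cR(x,y)=O(|y|^{1-d-p})$ if $s=1$.
\item[(b)] If $s=1$ and {\rm(F)} holds, then for every $\eps>0$, uniformly in $\delta(y)\ge\eps|y|$,
\begin{equation}\label{second}
\cR(x,y)=c_\Lambda V(x)W(y)+o(|y|^{1-d-p}).
\end{equation}
\end{itemize}
For $j\in I_0$ one has $V_j(x;R)=O(\log R)$. Under {\rm(F)} there are constants $b_j$ such that $V_j(x;R)=(b_jV(x)+o(1))\log R$.
\end{theorem}

For orthants, and for all other convex cones without lines, the formula is short.

\begin{corollary}\label{cor:convex}
Let $K$ be convex and contain no line. Then $I=\{1\}$ and $I_0=\emptyset$. Hence, if \eqref{T} or \eqref{Lo} holds with $s=1$, then uniformly in $\delta(y)\ge\eps|y|$,
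$$
G_K(x,y)=c_\Lambda V(x)\big(u^*(y)+W(y)\big)+o(|y|^{1-d-p}).
$$
\end{corollary}

Suppose, for instance, that $K$ is a planar wedge of opening less than $\pi$, with normals $\nu_1,\nu_2$, and that $Q=0$. Since $\frac12\partial_\nu g_K$ is the Poisson kernel, $W$ is harmonic with boundary values $\ell\,\partial_\nu u^*$. By homogeneity, $W=w\cdot\nabla u^*$, where $w\cdot\nu_i=\ell(\nu_i)$. So the correction amounts to moving each side outwards by its mean overshoot. In particular the order in part (a) is attained for $s=1$.

Let us spell out the assumptions for $s=1$. If $d\ge3$ and $p+d>4$, then $\varkappa$ is bounded and $\e|X|^{p+d-1}<\infty$ suffices. If $p+d<4$, then $\e|X|^3<\infty$ suffices. In the remaining cases $\varkappa$ grows like $\log R$, or like $\log^2R$ when $d=p=2$. For comparison, \cite{DuW} assumes a moment of order $\max(p,2)+d-2$ for \eqref{lead}, and one moment more along the boundary. When $d\ge3$ and $(d,p)\ne(3,2)$, the first of these implies our assumptions with $s=0$.

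Third moments enter the definition of $W$. The next example, of the type used in \cite{Will} and \cite{DuW}, shows that \eqref{T} is optimal for \eqref{second}, logarithms included.

\begin{example}\label{ex:tail}
Assume (F) and $p+d\ge4$. Let $\Lambda=\lambda\Z^d$ with $\lambda=2\sqrt d$. Take $v_i\in\Lambda$ such that $v_i/|v_i|$ converges to a point of $\Sigma$, with $|v_1|$ large and $|v_i|$ growing fast enough. Put
$$
\pr(X=v_i)=\pr(X=-v_i)=|v_i|^{1-d-p}/\varkappa(|v_i|).
$$
Spread the remaining mass symmetrically over $0$, $\pm\lambda e_k$ and $\pm\lambda(e_k\pm e_l)$ so that the covariance is the identity. The standing assumptions hold, because $R^{4-d-p}$ and $R^{2-d}\varkappa_0(R)$ are $o(\varkappa(R))$. Condition \eqref{T} holds for $s=1$ with $O$ in place of $o$. We show in Section~\ref{sec:rest} that \eqref{second} fails whenever $V(x)>0$.
\hfill$\diamond$
\end{example}

Close to the boundary the remainder is described by $V'$, the analogue of $V$ for the reversed walk $-S(n)$.

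\begin{theorem}\label{thm:boundary}
Assume \eqref{T} or \eqref{Lo} with $s=1$. Assume also that $K$ is convex or that $p>1$. If $|y|\to\infty$ and $\delta(y)=o(|y|)$, then
$$
\cR(x,y)=\frac{2c_\Lambda}{\beta}V(x)\frac{V'(y)-u(y)}{|y|^{\beta}}+o(|y|^{1-d-p}).
$$
If in addition $\Sigma$ is $C^2$, then $G_K(x,y)=\big(\frac{2c_\Lambda}\beta V(x)+o(1)\big)V'(y)|y|^{-\beta}$ uniformly in $y\in K$.
\end{theorem}

Thus, in every convex cone, Theorems~\ref{thm:deep} and \ref{thm:boundary} give $\cR$ up to $o(|y|^{1-d-p})$ in all directions. It is natural to ask for an expansion to all orders when $X$ has all moments. The answer depends on the arithmetic of the boundary.

Let $d=2$, and let $\rho_i$ and $t_i=y\cdot\nu_i$ be the coordinates of $y$ along and across the $i$-th side. Let $\zeta_i$ be smooth and homogeneous of degree zero, equal to $1$ near that side, and supported in a narrow sector around it. A {\it bulk term} and a {\it layer term} of order $a$ are finite sums of functions of the respective forms
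$$
|y|^{-a}\log^m|y|\;A(y/|y|)\qquad\text{and}\qquad \zeta_i(y)\,\rho_i^{-a}\log^m\!\rho_i\;B(t_i).
$$
Here $m\ge0$ is an integer, $A\in C^\infty(\overline\Sigma)$, and $B$ decays faster than every power.

\begin{theorem}\label{thm:wedge}
{\rm(a)} Let $K$ be a planar wedge with rational normals, and let $X$ have all moments. For every $x$ there are functions $U_a$, $a\in\{jp+k:j\ge1,\ k\ge0\}$, each the sum of a bulk term and a layer term of order $a$, such that for every $N$, uniformly in $y\in K$,
$$
G_K(x,y)=\sum_{a\le N}U_a(y)+o(|y|^{-N}).
$$

{\rm(b)} Consider the simple random walk on $\sqrt2\,\Z^2$, started at $x=(\sqrt2,\sqrt2)$, in the quadrant $K_\varphi=\{\varphi<\arg z<\varphi+\pi/2\}$. Let $\eps(R)$ be any positive function tending to zero. For a residual set of $\varphi\in(0,\pi/8)$, the error in \eqref{second} is not $O(\eps(|y|)|y|^{-3})$ in the sector $\pi/6\le\arg y\le5\pi/12$.
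\end{theorem}

After a linear change of variables, part (a) applies to every centered non-degenerate walk on $\Z^2$ with all moments, in the quarter plane or the three-quarter plane. Part (b) shows that the error in \eqref{second} cannot be improved in general.

The closest earlier work is that of Duraj, Raschel, Tarrago and Wachtel \cite{DRTW}, who extended \cite{DuW} to all convex cones. Their results concern the leading term. Expansions of the Green function in the whole space are due to Fukai and Uchiyama \cite{FU} and Uchiyama \cite{U98}. For local probabilities on a half-line, see Denisov, Tarasov and Wachtel \cite{DTW} and Tarasov \cite{Tar}. In the quadrant, expansions in time for special models are studied in \cite{CFR,ENR}, and signed discrete harmonic functions are constructed in \cite{HRT}.

The overshoot correction goes back to Siegmund \cite{Sieg}. Jiang and Kennedy \cite{JiK} established a correction of this kind for the harmonic measure of a rotation invariant walk in analytic planar domains, and Kennedy \cite{Ken} conjectured versions for other walks. Varopoulos \cite{Var} studied the rate in the central limit theorem in Lipschitz domains.

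Some questions are not settled here. We do not treat re-entrant edges in dimension $d\ge3$, and the complete expansion is proved only in the plane. For $j\in I_0$ we determine $V_j(x;R)$ only up to $o(\log R)$. Near an edge, $G_K$ itself can be $o(|y|^{1-d-p})$, so there Theorem~\ref{thm:boundary} does not replace the leading term found in \cite{DRTW}.

Our approach does not use local limit theorems for the killed walk. We first expand smooth averages of $G_K(x,\cdot)$, by summing Taylor errors against the Green function as in the constructions of $V$ in \cite{DW15,DW21}. The vertex is handled by subtracting homogeneous harmonic functions, in the manner of Kondrat'ev \cite{Kon}. Pointwise derivative bounds would lose a logarithm near the boundary. We avoid this by an $H^2$ estimate, which is available in every convex cone. The renewal theorem then identifies the contribution of the boundary, and a blow-up argument passes from averages to single points. Theorem~\ref{thm:wedge}(a) uses boundary layer correctors, as in periodic homogenization \cite{GM}.

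\section{Preliminary estimates}

We write $G=G_K$, extended by zero outside $K$, and $\br z=1+|z|$. Sums over $z$ run over $K\cap\Lambda$, and sums over $r,t,\rho$ run over powers of two. Under $\pr_y$ we write $Z_n=y+S(n)$ and $\tau=\tau_y$. Put $Lf(z)=\e f(z+X)-f(z)$. Primes refer to the reversed walk, which satisfies the same assumptions and has $G'(y,z)=G(z,y)$.

We use the standard bounds
\begin{equation}\label{std}
\max_v\pr(S(n)=v)\le Cn^{-d/2},\qquad \pr\Big(\max_{k\le n}|S(k)|\ge r\Big)\le dn/r^2 .
\end{equation}
Cutting a path into three parts and reversing the last one gives
\begin{equation}\label{three}
\pr_y(Z_n=z,\tau>n)\le Cn^{-d/2}\,\pr_y(\tau>n/3)\,\pr_z(\tau'>n/3).
\end{equation}

Put $e(t)=t^{-1}\e[|X|^2;|X|>t/4]$ for $t\ge1$, and $e(t)=1$ for $t<1$. Put also
$$
\eps_N=\e[|X|^3;|X|>N/8],\qquad
\vartheta_f(z)=\mathbf 1\{\delta(z)\ge1\}\sup_{|v|\le\delta(z)/4}|\nabla^3f(z+v)|.
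$$
Let $f$ be $C$-Lipschitz on $\R^d$ and smooth in $K$, with $\delta|\nabla^2f|+|\Delta f|\le C$. Taylor's formula on the event $|X|\le\delta(z)/4$, and the Lipschitz bound on its complement, give
\begin{equation}\label{taylor}
|Df(z)|\le Ce(\delta(z))+C\vartheta_f(z),\qquad z\in K.
\end{equation}

\begin{lemma}\label{lem:walk}
There is $\alpha\in(0,1)$ such that the following hold for $y\in K\cap\Lambda$ and $r,t,N\ge1$.
\begin{itemize}
\item[(a)] $\pr_y(\tau>r^2)+\pr_y(\max_{k\le\tau}|Z_k-y|\ge r)\le C\big((1+\delta(y))/r\big)^\alpha$.
\item[(b)] $\sum_{\delta(z)\le t}G(y,z)\le Ct^2$. Consequently,
$$
\sum_zG(y,z)e(\delta(z))\le C,\qquad \sum_{\delta(z)>N}G(y,z)e(\delta(z))\le C\eps_N .
$$
\item[(c)] $\pr_y(\tau>\eps|y|^2)\le C_\eps(1+\delta(y))/|y|$ for every $\eps>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By the exterior ball assumption and scaling, every ball $B(\xi,r)$ with $\xi\in\partial K$ contains a ball of radius $cr$ disjoint from $K$. The central limit theorem therefore gives $C_0,c_0>0$ such that
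$$
\pr_y(\tau\le\lceil C_0t^2\rceil)\ge c_0\qquad\text{for }t\ge1+\delta(y).
$$
So each visit to $\{\delta\le t\}$ is followed by an exit within $Ct^2$ steps with probability at least $c_0$. This gives the first bound in (b). The other two follow by summing over the layers $t\le\delta<2t$.

For (a), put $n_0=0$, $t_0=1+\delta(y)$ and
$$
n_{k+1}=n_k+\lceil C_0t_k^2\rceil,\qquad t_{k+1}=2t_k+|Z_{n_{k+1}}-Z_{n_k}|.
$$
Then $t_k\ge1+\delta(Z_{n_k})$ and $n_{k+1}\le Ct_k^2$. The conditional mean of $t_{k+1}/t_k$ is at most a constant $C_1$. Choose $\alpha$ with $C_1^\alpha(1-c_0)^{1-\alpha}\le1$. By H\"older's inequality, $t_k^\alpha\mathbf 1\{\tau>n_k\}$ is a supermartingale. Its maximum is at least $cn^{\alpha/2}$ on $\{\tau>n\}$, which bounds the first probability in (a). The second is at most $\pr_y(\tau>n)+dn/r^2$. Take $n=\lceil rt_0\rceil$ and halve $\alpha$.

In (c) we may assume that $|y|$ is large and that $\delta(y)\le\rho:=r_0|y|/2$. Let $B(w,\rho)$ be an exterior ball at a boundary point nearest to $y$, and put
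\begin{equation}\label{barrier}
b(z)=\rho\big(1-(\rho/|z-w|)^d\big)^+ .
\end{equation}
Then $b(y)\le C\delta(y)$ and $\vartheta_b\le C\rho^{-2}$. Moreover $\Delta b\le-c/\rho$ in $K\cap B(w,3\rho)$, and $b\ge c\rho$ outside $B(w,3\rho)$. Let $\sigma$ be the exit time from $K\cap B(w,3\rho)$. Dynkin's formula, \eqref{taylor} and (b) give
$$
c\rho\,\pr_y(\sigma<\tau)\le\e_yb(Z_\sigma)\le C(1+\delta(y))-(c\rho^{-1}-C\rho^{-2})\e_y\sigma .
$$
Now use $\pr_y(\tau>n)\le\pr_y(\sigma<\tau)+\e_y\sigma/n$.
\end{proof}

Put $\Theta f(z)=\sup_{|v|\le\delta(z)/2}|\nabla^3f(z+v)|$. Consider a $1$-Lipschitz function $f$ on $\R^d$ which vanishes outside $K$, is smooth in $K$, and whose gradient has non-tangential limits almost everywhere on $\partial K$. We call $f$ an {\it atom of size $r$} if
\begin{equation}\label{atom}
|\Delta f|\le\frac1r,\qquad \delta|\nabla^2f|+\delta^2\Theta f\le1,\qquad
\int_{K\cap B}\delta^2(\Theta f)^2dz\le\rho^{d-2}.
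\end{equation}
The first two bounds are required in $K$, and the last for every ball $B$, where $\rho$ is its radius. The atom is {\it annular} if it vanishes outside $\{r/2\le|z|\le2r\}$. If $f$ is an atom of size $r$, then $Rf(\cdot/R)$ is an atom of size $Rr$.

\begin{lemma}\label{lem:atom}
Let $0<r\le|w|/4$ and $\delta(w)\le C_0r$. Let $h$ be continuous in $B(w,2r)$, harmonic in $K\cap B(w,2r)$ and zero outside $K$, with $|h|\le r$. Let $\zeta$ be smooth and vanish outside the unit ball. Then $f=h\,\zeta((\cdot-w)/r)$ is $C$ times an atom of size $r$, where $C$ depends only on $K$, $C_0$ and $\|\zeta\|_{C^3}$.
\end{lemma}

\begin{proof}
Comparison with the superharmonic functions \eqref{barrier} gives $|h|\le C\delta$ in $B(w,3r/2)$. Hence $|\nabla^kh|\le C\delta^{1-k}$ in $K\cap B(w,5r/4)$ for $k\le3$. This gives the Lipschitz bound, the pointwise bounds in \eqref{atom}, and $|\nabla^3f|\le C|\nabla^3h|+C/(r\delta)$. Bounded harmonic functions in Lipschitz domains have non-tangential limits $dS$-almost everywhere \cite{Dahl,JK}, and this applies to $\nabla h$.

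For the integral bound we use Adolfsson's theorem \cite{Ado}: if $\mathcal U$ is a bounded Lipschitz domain with a uniform exterior ball condition, $g\in H^1_0(\mathcal U)$ and $\Delta g\in L^2(\mathcal U)$, then $\|\nabla^2g\|_2\le C(\mathcal U)\|\Delta g\|_2$. We take $\mathcal U=K\cap\{|w|/2<|z|<2|w|\}$. By scaling, the constant does not depend on $w$.

Since $\Theta f$ vanishes outside $B(w,Cr)$, we may assume $\rho\le Cr$. The part of $B$ where $\delta\ge c\rho$ contributes $O(\rho^{d-2})$ by the pointwise bound. The rest is covered by boundedly many balls $B(\xi,\rho')$ with $\xi\in\partial K$ and $\rho'=2c\rho$. If $c$ is small, those on which $\Theta f\not\equiv0$ satisfy $B(\xi,4\rho')\subset B(w,5r/4)$. Interior estimates for the harmonic function $\nabla^2h$ and Fubini's theorem give
$$
\int_{K\cap B(\xi,\rho')}\delta^2(\Theta f)^2\le C\int_{K\cap B(\xi,2\rho')}|\nabla^2h|^2+C\rho^dr^{-2}.
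$$
The function $g=h\,\chi((\cdot-\xi)/2\rho')$ has $|\Delta g|\le C/\rho$ in $K$, and its support has volume $O(\rho^d)$. So the last integral is $O(\rho^{d-2})$.
\end{proof}

Put $\chi_r=\chi(\cdot/r)-\chi(2\,\cdot/r)$, so that $\sum_r\chi_r=1$ away from the origin. By Lemma~\ref{lem:atom} and a partition of unity, $u_j\chi_r$ is $Cr^{p_j-1}$ times an annular atom of size $r$. The set $K\cap\Lambda$ is bounded away from the origin. Hence there is $r_*>0$ such that annular atoms $f$ of size less than $r_*$ satisfy $f=Df=0$ on $K\cap\Lambda$. We ignore such atoms below.

The next lemma says that an atom accumulates only a bounded error along the whole life of the walk.

\begin{lemma}\label{lem:error}
There is $\gamma>0$ such that, for every atom $f$ of size at least $r_*$, every $y$ and all $1\le t\le\rho$,
\begin{gather}
\sum_{\delta(z)\le t,\ |z-y|\ge\rho}G(y,z)\vartheta_f(z)\le C(t/\rho)^\gamma,\label{far}\\
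\sum_zG(y,z)\big(\vartheta_f(z)+|Df(z)|\big)\le C.\label{total}
\end{gather}
\end{lemma}

\begin{proof}
For $t,\rho\ge1$ let $A=\{z:t\le\delta(z)<2t,\ \rho\le|z-y|<2\rho\}$ and $a(t,\rho)=\sum_AG(y,z)\vartheta_f(z)$. We have $\vartheta_f\le t^{-2}$ on $A$. Also $\vartheta_f(z)\le\Theta f(z')$ for $|z'-z|\le1/8$, so \eqref{atom} gives $\sum_A\vartheta_f^2\le Ct^{-2}\rho^{d-2}$. By the Markov property at the first visit to $A$ and Lemma~\ref{lem:walk},
\begin{equation}\label{a1}
a(t,\rho)\le C\min\big\{1,\big((1+\delta(y))/\rho\big)^\alpha\big\}.
\end{equation}

Let $t\le\rho$. Put $\gamma=\alpha/(d+2)$ and $n_0=\rho^2(t/\rho)^\gamma$. The walk reaches $A$ by time $n_0$ with probability at most $C(t/\rho)^\gamma$. So times up to $n_0$ contribute at most $C(t/\rho)^\gamma$ to $a(t,\rho)$. By \eqref{three}, later times contribute at most $Ct^\alpha n_0^{1-(d+\alpha)/2}$ to each $G(y,z)$ with $z\in A$. They contribute at most $Ct^2$ to $\sum_AG(y,z)$. By the Cauchy--Schwarz inequality, their contribution to $a(t,\rho)$ is at most
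$$
C\big(t^\alpha n_0^{1-(d+\alpha)/2}\rho^{d-2}\big)^{1/2}=C(t/\rho)^{\alpha/2-\gamma(d-2+\alpha)/4}.
$$
Hence $a(t,\rho)\le C(t/\rho)^\gamma$, and summation gives \eqref{far}.

Points with $\delta(z)\ge1$ and $|z-y|\le\max\{1,(1+\delta(y))/4\}$ have $\delta(z)\asymp1+\delta(y)$. By Lemma~\ref{lem:walk}(b) they contribute $O(1)$ to $\sum G\vartheta_f$. All other points lie in sets $A$ with $\rho\ge c(1+\delta(y))$ and $t\le C\rho$. The geometric mean of \eqref{a1} and $C(t/\rho)^\gamma$ is bounded in sum over this range. Together with \eqref{taylor} and Lemma~\ref{lem:walk}(b), this proves \eqref{total}.
\end{proof}

Let $T_R=\inf\{n\ge0:|Z_n|\ge R\}$.

\begin{lemma}\label{lem:reach}
For $R\ge1$ and every annular atom $f$ of size $r$,
\begin{gather}
\pr_y(T_R<\tau)\le C(\br y/R)^p,\qquad \sum_{|z|<R}G(y,z)\le C\br y^p\varkappa_0(R),\label{reach}\\
\sum_zG(y,z)|Df(z)|\le C\min\{1,(\br y/r)^p\}.\label{annular}
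\end{gather}
\end{lemma}

\begin{proof}
Put $P(R)=\pr_y(T_R<\tau)$ and
$$
A(R)=1\vee\max_{r\le R}(r/\br y)^pP(r),\qquad B(R)=1+\sum_{1\le r\le R}A(r)/r,
$$
with $r$ dyadic. By Lemma~\ref{lem:walk}(b), $\sum_{\rho\le|z|<2\rho}G(y,z)\le C\rho^2P(\rho)$ for $\rho\ge1$. Therefore
\begin{equation}\label{occ}
\sum_{|z|<R}G(y,z)\le CA(R)\br y^p\varkappa_0(R).
\end{equation}
For $|z|<r/4$ we have $|Df(z)|\le2r\pr(|X|>r/4)$. Split the path at $T_{r/4}$, and use \eqref{occ}, the moment assumption and \eqref{total}. This gives
\begin{equation}\label{ann2}
\sum_zG(y,z)|Df(z)|\le CA(r/4)(\br y/r)^p .
\end{equation}
It remains to bound $A$ uniformly in $y$.

Let $R\ge\max\{\br y,1/\eps\}$ be dyadic. Apply Dynkin's formula to $u\chi(\cdot/2R)=\sum_{r\le2R}u\chi_r$. By \eqref{ann2},
$$
\e_y[u(Z_{T_R});T_R<\tau,|Z_{T_R}|\le2R]\le C\br y^pB(R).
$$
Hence the event $\{T_R<\tau,\ |Z_{T_R}|\le3R/2,\ \delta(Z_{T_R})\ge\eps R\}$ has probability at most $C_\eps B(R)(\br y/R)^p$. By \eqref{occ} and the moment assumption, so does the event $\{T_R<\tau,\ |Z_{T_R}|>3R/2\}$. From any other position at time $T_R$, the walk survives until $T_{2R}$ with probability at most $C\eps^\alpha$. Fixing a small $\eps$, we get
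$$
(2R/\br y)^pP(2R)\le\tfrac12A(R)+C_2B(R).
$$
For the remaining $R\ge1$ this is trivial if $C_2$ is large. By induction, $A(2R)\le2C_2B(R)$. Then $B(2R)\le(1+C_2/R)B(R)$, so $B$ and $A$ are bounded.
\end{proof}

By \eqref{annular}, for $j\in I$,
$$
\sum_zG(y,z)|Du_j(z)|\le C\sum_{r\ge r_*}r^{p_j-1}\min\{1,(\br y/r)^p\}<\infty .
$$
By Dynkin's formula the two expressions for $V_j$ agree, and $V_j$ is harmonic for the killed walk. The same bound gives $V_j(y)-u_j(y)=o(|y|^{p_j})$, and
\begin{equation}\label{Vu}
|V'(y)-u(y)|\le C\br y^{p-1}\qquad\text{if }p>1\text{ or }K\text{ is convex}.
\end{equation}
Here we use that the only convex cone with $p\le1$ is a half-space. There $u$ is itself a multiple of an atom, so \eqref{total} applies.

From now on $x$ is fixed and constants may depend on it. By Lemma~\ref{lem:walk}(b) for the reversed walk, $G(x,\cdot)$ is bounded. For fixed $a>0$, Lemmas~\ref{lem:walk} and \ref{lem:reach} and the moment assumption give
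\begin{gather}
\sum_{|z|\ge aR,\ \delta(z)\le t}G(x,z)\le CR^{-p}t^2,\qquad
\sum_{|z|\ge aR,\ \delta(z)>N}G(x,z)e(\delta(z))\le CR^{-p}\eps_N,\label{strip}\\
\sum_zG(x,z)\,\pr\big(|X|>a(R+|z|)\big)=o(R^{-p-1}).\label{jump}
\end{gather}
For \eqref{jump}, treat $|z|<R$ by \eqref{reach}. Each annulus $|z|\asymp\rho\ge R$ contributes $\rho^{2-p}o(\rho^{-3})$.

\section{Expansion inside the cone}

Put
$$
\Phi_R=c_\Lambda\sum_{j\in I\cup I_0}V_j(x;R)u_j^*,\qquad F_R=G(x,\cdot)-\Phi_R,\qquad \cD(f)=\sum_zG(x,z)Df(z).
$$
Thus $\cR(x,y)=F_{|y|}(y)$. By \eqref{annular}, for $j\in I_0$,
\begin{equation}\label{slow}
|V_j(x;R)-V_j(x;R')|\le C\qquad\text{when }1/2\le R'/R\le2 .
\end{equation}
In particular $V_j(x;R)=O(\log R)$. Conditions \eqref{T} and \eqref{Lo} are not used before Section~\ref{sec:proof}.

\subsection{Averages of the Green function}\label{sec:av}
Fix $\psi\in C_c^\infty(K)$. Put
$$
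\phi=\int g_K(\cdot,y)\psi(y)\,dy,\qquad a_j=\int u_j^*\psi,\qquad
\phi^\circ=\phi-\sum_{j\in I}a_ju_j-\chi\sum_{j\in I_0}a_ju_j .
$$
The function $\phi$ is bounded, vanishes outside $K$, and has $\frac12\Delta\phi=-\psi$ in $K$. By \eqref{gK}, there is $\eps>0$ such that $|\phi^\circ(z)|\le C|z|^{p+1}\min\{|z|,1/|z|\}^\eps$. By Lemma~\ref{lem:atom}, $\phi^\circ\chi_r$ is $Cr^p\min\{r,1/r\}^\eps$ times an annular atom of size $r$. So \eqref{annular} yields
\begin{equation}\label{dom}
R^{p+1}\big|\cD\big((\phi^\circ\chi_r)(\cdot/R)\big)\big|\le C\min\{r,1/r\}^\eps .
\end{equation}

Since $\tau<\infty$ almost surely, Dynkin's formula for $\phi(\cdot/R)$ gives, for $R\ge|x|$,
\begin{align*}
R^{-2}\sum_zG(x,z)\psi(z/R)&=\phi(x/R)+\cD(\phi(\cdot/R))\\
&=\sum_{j\in I\cup I_0}a_jR^{-p_j}V_j(x;R)+\phi^\circ(x/R)+\cD(\phi^\circ(\cdot/R)).
\end{align*}
By Poisson summation, Riemann sums of the smooth functions $u_j^*\psi$ converge faster than any power. Therefore
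\begin{equation}\label{weak}
R^{p-1}\sum_zF_R(z)\psi(z/R)=R^{p+1}\cD(\phi^\circ(\cdot/R))+o(1)=O(1).
\end{equation}
In particular,
\begin{equation}\label{first}
R^{p-2}\sum_zG(x,z)\psi(z/R)\to V(x)\int_Ku^*\psi .
\end{equation}
By \eqref{strip}, this extends to all bounded continuous $\psi$ on $K$ which vanish outside an annulus.

\subsection{The contribution of the overshoot}
In this subsection we assume (F). Put $\omega(z)=\e\dist(z+X,K)$, and let $\mu=\frac12V(x)\,\partial_\nu u^*\,dS$.

\begin{lemma}\label{lem:over}
For every continuous $\theta$ with compact support in $\R^d\setminus\{0\}$,
\begin{equation}\label{over}
R^p\sum_zG(x,z)\theta(z/R)\omega(z)\to\int\theta\,\ell(\nu)\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: the exit position.} For smooth $\theta$, Dynkin's formula, \eqref{jump}, \eqref{first} and Green's formula give
\begin{equation}\label{exit}
R^p\,\e_x\theta(Z_\tau/R)\to\frac{V(x)}2\int_Ku^*\Delta\theta=\int\theta\,d\mu .
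\end{equation}
By approximation, the left side converges to $\int\theta\,d\mu$ for continuous $\theta$ as well.

{\it Step 2: the overshoot from a nearby point.} Let
$$
\Omega(y)=\e_y\dist(Z_\tau,K)=\sum_zG(y,z)\omega(z).
$$
For $t\ge1$, Lemma~\ref{lem:walk}(b) gives
$$
\pr_y(\dist(Z_\tau,K)>t)\le\sum_zG(y,z)\pr(|X|>t+\delta(z))\le C\e[|X|^2;|X|>t].
$$
The right side is integrable in $t$. So $\dist(Z_\tau,K)$ is integrable uniformly in $y$, and $\Omega$ is bounded.

For $\xi\in\partial K$, let $\Omega_N^+(\xi)$ and $\Omega_N^-(\xi)$ be the upper and lower limits of $\Omega(y)$ as $R\to\infty$ and $y/R\to\xi$, subject to $N/2\le\delta(y)\le N$. We claim that
\begin{equation}\label{env}
\lim_{N\to\infty}\Omega_N^\pm(\xi)=\ell(\nu(\xi))\qquad\text{for almost every }\xi .
\end{equation}
Let $\partial K$ be differentiable at $\xi$, and write $\nu=\nu(\xi)$. A limit of exterior balls at points tending to $\xi$ is an exterior ball at $\xi$. Hence the normal is continuous at $\xi$ on the set where it is defined. So, along a subsequence with $\delta(y)\to t$, the boundary of $K-y$ converges locally uniformly to that of the half-space $\{v:v\cdot\nu>-t\}$. It follows that $\dist(y+S(\tau_y),K)\to\cO_\nu(t)$ almost surely on $\{\cO_\nu(t)>0\}$.

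If $\nu$ is irrational, then $\pr(\cO_\nu(t)=0)\to0$ as $t\to\infty$ by the renewal theorem. If $\nu$ is rational, then by (F) we may assume that $K$ coincides with $\{z\cdot\nu>0\}$ near $\xi$. Then eventually $t=y\cdot\nu\in\Lambda\cdot\nu$, and the convergence holds almost surely. In both cases uniform integrability gives \eqref{env}. In particular, $\ell(\nu)$ is essentially bounded on $\partial K$.

{\it Step 3: combining the two.} Let $\theta\ge0$ be supported in $\{|z|>2a\}$. Let $\sigma$ be the first time when $|Z_n|\ge aR$ and $\delta(Z_n)\le N$. Then $\pr_x(\sigma<\tau)=O(R^{-p})$. Put
$$
\mu_R=R^p\,\pr_x\big(Z_\sigma/R\in\cdot\,,\ \sigma<\tau,\ \delta(Z_\sigma)\ge N/2\big).
$$
Suppose that $\sigma\le\tau$, $|Z_\sigma|>2aR$ and $\delta(Z_\sigma)<N/2$. Then the last step either starts in $|z|<aR$ and is longer than $aR$, or starts at a point with $|z|\ge aR$ and $\delta(z)>N$ and is longer than $\delta(z)/2$. By \eqref{jump} and \eqref{strip}, this event has probability $R^{-p}(o(1)+O(\eps_N))$.

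Write the left side of \eqref{over} as $R^p\e_x\sum_{n<\tau}\theta(Z_n/R)\omega(Z_n)$. Since $\omega\le Ce(\delta)$, times before $\sigma$ contribute $O(\eps_N)$. By Lemma~\ref{lem:walk}(a), uniformly in $\delta(y)\le N$,
$$
\sum_zG(y,z)\theta(z/R)\omega(z)=\theta(y/R)\Omega(y)+o(1),\qquad
\e_y\theta(Z_\tau/R)=\theta(y/R)+o(1).
$$
Thus, up to errors $o(1)+O(\eps_N\|\theta\|_\infty)$, the left sides of \eqref{over} and \eqref{exit} equal $\int\theta(\xi)\Omega(R\xi)\mu_R(d\xi)$ and $\int\theta\,d\mu_R$ respectively.

By the second statement, every vague limit point of $\mu_R$ on $\{|z|>2a\}$ is within $O(\eps_N)$ of $\mu$ in total variation. By the first statement and Fatou's lemma for weakly convergent measures, all limit points of the left side of \eqref{over} lie between $\int\theta\Omega_N^-d\mu-C\eps_N$ and $\int\theta\Omega_N^+d\mu+C\eps_N$. Let $N\to\infty$ and use \eqref{env}.
\end{proof}

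\begin{lemma}\label{lem:limit}
For every annular atom $f$, one has $R^{p+1}\cD(f(\cdot/R))\to V(x)\cB(f)$.
\end{lemma}

\begin{proof}
Since $\cB(f(\cdot/r))=r^{-p-1}\cB(f)$, we may assume that $f$ has size $1$. Then $u^*\le C\delta$ on its support, so $u^*Qf$ is integrable by \eqref{atom}. Put $f^R=Rf(\cdot/R)$. We need the limit of $R^p\sum_zG(x,z)Df^R(z)$. By \eqref{jump}, we may restrict the sum to $R/4\le|z|\le4R$. Again by \eqref{jump},
\begin{equation}\label{start}
\pr_x(T_{R/16}<\tau,\ |Z_{T_{R/16}}|>R/8)=o(R^{-p}).
\end{equation}

{\it The region $\delta>N$.} Apply the Markov property at $T_{R/16}$, and use \eqref{taylor}, \eqref{strip}, \eqref{start} and Lemma~\ref{lem:error}. This shows that the points with $N<\delta(z)\le2\eps R$ contribute $O(\eps_N+\eps^\gamma)+o(1)$ in absolute value. On $\{\delta(z)\ge\eps R\}$, Taylor's formula and $\e|X|^3<\infty$ give $R^2Df^R(z)=\frac16Qf(z/R)+o(1)$ uniformly. Apply \eqref{first} with a continuous cut-off in $\delta(z)/R$, and let $\eps\to0$. We find that the region $\delta>N$ contributes
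$$
\frac{V(x)}6\int_Ku^*Qf+O(\eps_N)+o(1).
$$

{\it The region $\delta\le N$.} Call this part of the annulus $\mathcal L$. Take a continuous $\theta$ supported in $\{1/4<|z|<4\}$ with $|\theta|\le1$. Put
$$
q_R(z)=|Df^R(z)-\theta(z/R)\omega(z)|,
$$
which is bounded. For almost every $\xi\in\partial K$, locally uniformly in $v$,
$$
f^R(R\xi+v)\to\partial_\nu f(\xi)\,(v\cdot\nu)^+,\qquad \dist(R\xi+v,K)\to(v\cdot\nu)^- .
$$
Also $\e(t+X\cdot\nu)^+-t=\e(t+X\cdot\nu)^-$. Hence $Df^R(z)-\partial_\nu f(\xi)\omega(z)\to0$ uniformly in $z\in K\cap B(R\xi,2N)$. Each $z\in\mathcal L$ lies in this ball for a set of $\xi$ of measure at least $cR^{1-d}$, and each ball contains at most $C_N$ lattice points. By bounded convergence,
$$
\limsup_{R\to\infty}R^{1-d}\sum_{\mathcal L}q_R\le C_N\|\theta-\partial_\nu f\|_{L^1(\partial K)}.
$$

Let $|y|\le R/8$. By \eqref{std} and Lemma~\ref{lem:walk}(b), times up to $\eps R^2$ contribute at most $CN^2\eps$ to $\sum_{\mathcal L}G(y,z)$. By \eqref{three} and Lemma~\ref{lem:walk}(a),(c), later times contribute to each $G(y,z)$, $z\in\mathcal L$, at most
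$$
C_\eps\frac NR\sum_{n>\eps R^2}n^{-d/2}(R/\sqrt n)^\alpha\le C_{\eps,N}R^{1-d}.
$$
The Markov property at $T_{R/16}$ and \eqref{start} now give
$$
\limsup_{R\to\infty}R^p\sum_{\mathcal L}G(x,z)q_R(z)\le CN^2\eps+C_{\eps,N}\|\theta-\partial_\nu f\|_{L^1(\partial K)} .
$$
Restricting the sum in \eqref{over} to $\mathcal L$ changes it by $O(\eps_N)$. Let $\theta\to\partial_\nu f$ in $L^1(\partial K)$, and then let $\eps\to0$. We conclude that $\mathcal L$ contributes $\int\ell\,\partial_\nu f\,d\mu+O(\eps_N)+o(1)$. Finally let $N\to\infty$.
\end{proof}

Let $W_1(y)$ be defined as $W(y)$, but with $\chi$ in place of $\chi(\cdot/|y|)$. Thus $W_1=W$ on $\Sigma$. To interpret the pole, take $\zeta\in C_c^\infty(K)$ equal to $1$ near a compact set containing $y$, and replace $\int u^*Q(\zeta f)$ by $-\int\zeta f\,Qu^*$. For an annular atom of size $r$, the integrals in $\cB$ converge absolutely and are $O(r^{-p})$. The dyadic decomposition used for $\phi^\circ$ therefore shows that the integrals defining $W_1$ converge locally uniformly in $y$. So $W_1$ is continuous, and $\cB(\phi^\circ)=\int W_1\psi$ by Fubini's theorem.

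By \eqref{weak}, \eqref{dom} and Lemma~\ref{lem:limit},
\begin{equation}\label{weak2}
R^{p-1}\sum_zF_R(z)\psi(z/R)\to V(x)\int_KW_1\psi,\qquad\psi\in C_c^\infty(K).
\end{equation}
For $j\in I_0$, Lemma~\ref{lem:limit} also gives $V_j(x;R)-V_j(x;R/2)\to V(x)\cB(u_j\chi_1)$. With \eqref{slow}, this proves the last assertion of Theorem~\ref{thm:deep}, with $b_j=\cB(u_j\chi_1)/\log2$.

\subsection{From averages to single points}\label{sec:points}
Fix $a\in(0,1/16]$. For a sequence $y\to\infty$ in $K\cap\Lambda$, put $R=|y|$ and $\zeta=\chi((\cdot-y)/2aR)$. Let $\sigma$ be the minimum of a time $n$ and the exit time of $Z'$ from $K\cap B(y,aR)$. We use two choices of $n$. The first is $n=\lfloor R^2\rfloor$. The second is an independent binomial variable with parameters $2\lfloor\eps R^2\rfloor$ and $1/2$, where $0<\eps<1/2$.

\begin{lemma}\label{lem:points}
Let the function $F$ and the number $M>0$ depend on $y$. Suppose that $F$ vanishes outside $K$ and that $|\zeta F|\le CM$.
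\begin{itemize}
\item[(a)] For the first choice of $n$, $|\e_y(\zeta F)(Z'_\sigma)|\le CM\big((1+\delta(y))/aR\big)^\alpha$.
\item[(b)] Let $y/R\to\eta\in\Sigma$. For the second choice of $n$,
$$
\e_y(\zeta F)(Z'_\sigma)=c_\Lambda R^{-d}\sum_zF(z)\psi_\eps(z/R)+O(\eps M)+o(M).
$$
Here $\psi_\eps\in C_c^\infty(K)$ is the normal density with mean $\eta$ and variance $\eps$ in each coordinate, multiplied by a fixed cut-off equal to $1$ near $\eta$.
\item[(c)] Suppose that $F(y)=\e_y(\zeta F)(Z'_\sigma)+o(M)$ for all these choices of $n$, and that $R^{-d}\sum_zF(z)\psi(z/R)=o(M)$ for every $\psi\in C_c^\infty(K)$. Then $F(y)=o(M)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:walk}(a). In (b), $\pr(\sigma<n)\le C\eps$ by \eqref{std}. The point $Z'_n$ is the position of a lazy walk after $2\lfloor\eps R^2\rfloor$ steps. By the local limit theorem \cite[P7.9]{Spitzer}, its law is within $o(1)$, in total variation, of the discretised normal law. The cut-off costs $O(\eps M)$. For (c), pass to a subsequence along which $y/R$ converges. Use (a) if the limit is in $\partial\Sigma$, and otherwise use (b) and let $\eps\to0$.
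\end{proof}

We also need a way to choose the points $y$. Let $F$ be bounded on $K\cap\Lambda$, let $q>0$, and suppose that $|z|^q|F(z)|$ does not tend to zero. Then there is a sequence $y\to\infty$ such that, with $R=|y|$ and $M=|F(y)|$,
\begin{equation}\label{select}
MR^q\ge c,\qquad |F(z)|\le CM\max\{1,R/|z|\}^q\quad\text{for all }z .
\end{equation}
This is clear if $|z|^q|F(z)|$ is bounded. Otherwise, choose $y$ at which $|F(z)|\min\{|z|,r\}^q$ is at least half its supremum, and let $r\to\infty$. In that case $MR^q\to\infty$.

\subsection{Proof of Theorem~\ref{thm:deep}}\label{sec:proof}
Put $q=p+d-2+s$. We first show that, with $X$ independent of the walk,
\begin{equation}\label{J}
\sup_y\sum_{k\le R^2}\e\big[\br{y-S(k)-X}^{2-d-p};|X|>aR\big]=o(R^{-q}).
\end{equation}
Splitting at distance $\sqrt k$ and using \eqref{std}, we get
$$
\sup_w\e\br{w-S(k)}^{2-d-p}\le Ck^{-d/2}\varkappa_0(\sqrt k),\qquad k\ge1 .
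$$
So the left side of \eqref{J} is at most $C\varkappa(R)\pr(|X|>aR)$, which settles the case \eqref{T}. Splitting at distance $R$ instead, each summand in \eqref{J} is at most
$$
C\varkappa_0(R)\sup_{|v|>aR}\pr(X=v)+R^{2-d-p}\pr(|X|>aR).
$$
Under \eqref{Lo} this is $o(R^{-q-2})$, so \eqref{J} holds in both cases.

We have $L'G(x,\cdot)=0$ in $K\setminus\{x\}$, and $\Phi_R$ is harmonic in $K$. So Dynkin's formula gives
\begin{equation}\label{local}
F_R(y)=\e_y(\zeta F_R)(Z'_\sigma)+\e_y\sum_{k<\sigma}J(Z'_k)+\e_y\sum_{k<\sigma}D'(\zeta\Phi_R)(Z'_k),
\end{equation}
where $J(z)=\e[(1-\zeta(z-X))G(x,z-X)]$. For $z\in B(y,aR)$, only jumps with $|X|>aR$ contribute to $J(z)$. Since $|\Phi_R|\le CR^{2-d-p}$ on $B(y,R/2)$, Lemmas~\ref{lem:atom} and \ref{lem:error} show that the last term in \eqref{local} is $O(R^{1-d-p})$.

Suppose that the bounds \eqref{select} hold for $F=\cR(x,\cdot)$ and some $M$. Then $|\zeta F_R|\le CM$ by \eqref{slow}, and
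$$
G(x,z)\le CMR^q\br z^{2-d-p}+CM .
$$
By \eqref{J} and $R^2\pr(|X|>aR)\to0$, the middle term in \eqref{local} is then $o(M)$.

Assume that (a) fails. Choose $y$ and $M=|\cR(x,y)|$ as in \eqref{select}. Then $R^{1-d-p}=o(M)$, both for $s<1$ and for $s=1$. By \eqref{local} and \eqref{weak}, Lemma~\ref{lem:points}(c) applies to $F_R$. It gives $M=o(M)$, a contradiction.

For (b) it suffices to consider sequences with $y/R\to\eta\in\Sigma$. By (a), the bounds \eqref{select} hold with $M=R^{1-d-p}$. Take $a$ so small that $B(y,8aR)\subset K$, and use the second choice of $n$. Now $\zeta\Phi_R$ is smooth on $\R^d$, with third derivatives $O(R^{-1-d-p})$. So the last term in \eqref{local} is $O(\eps M)$. Lemma~\ref{lem:points}(b) and \eqref{weak2} give
\begin{equation}\label{final}
\frac{F_R(y)}M=c_\Lambda V(x)\int W_1\psi_\eps+\frac1M\,\e_y\sum_{k<\sigma}J(Z'_k)+O(\eps)+o(1).
\end{equation}
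The term with $J$ tends to zero, and $\int W_1\psi_\eps\to W(\eta)$ as $\eps\to0$. This proves \eqref{second}.\qed

\subsection{Convex cones and the optimality of the tail condition}\label{sec:rest}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
We must show that $p_2>p+1$. The argument is of Bakry--\'Emery type. The probability that Brownian motion started at $z$ stays in $K$ up to time $t$ is log-concave in $z$ \cite{BL}, and it is asymptotic to $cu(z)t^{-p/2}$ \cite{BS}. So $\log u$ is concave.

The function $f=u_2/u$ solves $\mathcal Af=0$, where $\mathcal A=\Delta+2\nabla\log u\cdot\nabla$. Bochner's formula gives
$$
\tfrac12\mathcal A|\nabla f|^2=|\nabla^2f|^2-2\nabla^2\log u\,(\nabla f,\nabla f)\ge|\nabla^2f|^2 .
$$
Hence $w=u|\nabla f|$ is subharmonic in $K$. It is homogeneous of degree $p_2-1>0$ and not identically zero. By the boundary Harnack principle \cite{JK}, $f$ extends continuously to $\overline\Sigma$. Apply the gradient estimate to the harmonic function $u_2-f(z)u$ in $B(z,\delta(z)/2)$, and use $u\le C\delta$. This shows that $w(z)\to0$ as $z\to\partial\Sigma$.

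The variational characterisation of the first eigenvalue now gives $p_2-1\ge p$, with equality only if $w$ is a multiple of $u$. In that case $|\nabla f|$ is constant. Then $\nabla^2f=0$, so $f(z)=v\cdot z$ with $v\ne0$. The equation $\mathcal Af=0$ becomes $v\cdot\nabla u=0$, and $K$ contains a line.
\end{proof}

\begin{proof}[Proof of the claim in Example~\ref{ex:tail}]
Suppose that \eqref{second} holds and that $V(x)>0$. Take $y=x+v_i$, $M=R^{1-d-p}$ and $a$ small. Then $|\zeta F_R|\le CM$, so \eqref{final} is still valid. Comparing it with \eqref{second}, we see that the upper limit of $M^{-1}\e_y\sum_{k<\sigma}J(Z_k')$ tends to zero with $\eps$.

On the other hand, $J(z)\ge\pr(X=v_i)G(x,z-v_i)$ on $B(y,aR)$, and $\pr(\sigma\le\sqrt R)=O(R^{-3/2})$. By \eqref{second}, $G(x,z)\ge c|z|^{2-d-p}$ for large $z$ in a fixed interior subcone. The local limit theorem then gives $\e G(x,x-S(k))\ge ck^{-d/2}\varkappa_0(\sqrt k)$ for large $k$. Therefore
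\begin{align*}
\e_y\sum_{k<\sigma}J(Z_k')&\ge\pr(X=v_i)\Big(\sum_{k\le\sqrt R}\e G(x,x-S(k))-o(1)\Big)\\
&\ge c\,\pr(X=v_i)\,\varkappa(R^{1/4}).
\end{align*}
Since $p+d\ge4$, we have $\varkappa(R^{1/4})\ge c\varkappa(R)$. So the right side is at least $cM$, with $c$ independent of $\eps$. This is a contradiction.
\end{proof}

\section{Expansion close to the boundary}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
We use the notation of Section~\ref{sec:points}, with the first choice of $n$. Put
$$
c_R=\frac{2c_\Lambda}\beta V(x)R^{-\beta},\qquad \Psi=\Phi_R-c_Ru,\qquad F=G(x,\cdot)-c_RV'-\Psi,
$$
where $V'=0$ outside $K$. Then $F=F_R-c_R(V'-u)$, and we must show that $F(y)=o(M)$ with $M=R^{1-d-p}$. By Theorem~\ref{thm:deep}(a), \eqref{slow} and \eqref{Vu}, $|\zeta F|\le CM$. As in \eqref{local},
$$
F(y)=\e_y(\zeta F)(Z'_\sigma)+\e_y\sum_{k<\sigma}(J-c_R\tilde J)(Z'_k)+\e_y\sum_{k<\sigma}D'(\zeta\Psi)(Z'_k),
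$$
where $\tilde J(z)=\e[((1-\zeta)V')(z-X)]$.

The first term is $o(M)$ by Lemma~\ref{lem:points}(a). The contribution of $J$ is $o(M)$, as in Section~\ref{sec:proof}. That of $\tilde J$ is at most
$$
C_aR^{2-\beta}\,\e[|X|^p;|X|>aR]=R^{2-\beta}\,o(R^{p-3})=o(M),
$$
because $\e|X|^{\max(p,3)}<\infty$.

Eventually $\delta(y)\le aR$. On $B(y,8aR)$ we then have $u\le CaR^p$ and $\big||z|^{-\beta}-R^{-\beta}\big|\le CaR^{-\beta}$. Hence $|\Psi|\le(Ca^2+o(1))R^{2-d-p}$ there. By Lemmas~\ref{lem:atom} and \ref{lem:error}, the last term is at most $(Ca+o(1))M$ in absolute value, with $C$ independent of $a$. Letting $a\to0$ proves the first claim.

For $j\ge2$ we have $V_j(x;|y|)u_j^*(y)=o(\delta(y)|y|^{1-d-p})$. So the second claim follows from the first and Theorem~\ref{thm:deep}(a), once we know that
$$
V'(y)\ge c(1+\delta(y))|y|^{p-1}\qquad\text{for large }|y|.
$$
By Hopf's lemma and \eqref{Vu}, this holds when $\delta(y)\ge C_1$. There is a finite set of possible steps of $Z'$ such that every unit vector $\nu$ has $v\cdot\nu>c$ for some $v$ in the set. If $\delta(y)<C_1$ and $|y|$ is large, then $\partial K$ is nearly flat near $y$. A bounded number of repetitions of one such step then leads to $\{\delta\ge C_1\}$ without leaving $K$. Since $V'$ is non-negative and harmonic, the bound follows.
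\end{proof}

\section{Random walks in a wedge}

\subsection{Proof of Theorem~\ref{thm:wedge}(a)}
Here $p_j=jp$. Bulk and layer terms are extended by zero outside $K$. For a function $B$ on the progression $(\Lambda\cdot\nu_i)\cap(0,\infty)$, put
$$
L_iB(t)=\e[B(t-X\cdot\nu_i);\,t-X\cdot\nu_i>0]-B(t).
$$

{\it Step 1: the action of $L'$.} Let $U$ be a bulk term of order $a$, and let $\tilde U$ be an extension of the same form across the sides. Jumps of order $|y|$ are negligible to all orders. Up to such jumps,
$$
L'U(y)=L'\tilde U(y)-\e[\tilde U(y-X);y-X\notin K].
$$
Apply Taylor's formula at $y$ in the first term, and at the projection of $y$ onto the nearby side in the second. This expands $L'U$ to all orders, uniformly in $K$. The bulk terms are $\frac12\Delta U$ and terms of orders $a+3,a+4,\ldots$. The layer terms have orders $a,a+1,\ldots$. The one of order $a$ is $\sum_i\zeta_iU_i(\rho_i)(L_i1)(t_i)$, where $U_i$ is the boundary value of $U$ on the $i$-th side.

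In the same way, if $U=\zeta_ic(\rho_i)B(t_i)$ is a layer term of order $a$, then $L'U$ expands into $\zeta_ic(\rho_i)(L_iB)(t_i)$ and layer terms of orders $a+1,a+2,\ldots$.

{\it Step 2: two solvable problems.} First, let $a>0$, let $f$ be a bulk term of order $a+2$, and prescribe on each side $\rho_i^{-a}$ times a polynomial in $\log\rho_i$. Then some bulk term $U$ of order $a$ has these boundary values and solves $\frac12\Delta U=f$. Indeed, after subtracting a bulk term we may assume that the boundary values vanish. With $l=\log|y|$ and the polar angle $\varphi$, we must invert
$$
(a^2+\partial_\varphi^2)+\partial_l(\partial_l-2a)
$$
on polynomials in $l$. On the orthogonal complement of the Dirichlet kernel of $a^2+\partial_\varphi^2$, this is an invertible operator plus a commuting nilpotent one. On the kernel it equals $\partial_l(\partial_l-2a)$, which is onto.

Second, if $f$ decays faster than every power, then $L_iB=-f$ has a solution for which $B-B(\infty)$ does too. Identify the progression with $\{1,2,\ldots\}$. By \cite[P19.3]{Spitzer}, the Green function of $L_i$ is
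$$
g(t,t')=c\sum_{k=1}^{t\wedge t'}w_1(t-k)w_2(t'-k),
$$
where $w_1,w_2$ are the renewal sequences of the two strict ladder heights. These heights are aperiodic and have all moments \cite{Lai}. So $w_1$ and $w_2$ converge faster than every power \cite{Stone}. Hence $B(t)=\sum_{t'}g(t,t')f(t')$ is as required.

{\it Step 3: approximate solutions.} Suppose that $L'F$ expands into bulk terms of orders $a+2,a+3,\ldots$ and layer terms of orders $a,a+1,\ldots$. For each leading layer term $\zeta_ic(\rho_i)f(t_i)$, solve $L_iB=-f$ and add $\zeta_ic(\rho_i)(B(t_i)-B(\infty))$ to $F$. Add also a bulk term $U$ of order $a$ whose boundary values are the sums of the corresponding $c(\rho_i)B(\infty)$, and such that $\frac12\Delta U$ cancels the leading bulk term. Since
$$
f+L_i(B-B(\infty))+B(\infty)L_i1=0,
$$
Step 1 shows that the new function has the same property with $a+1$ in place of $a$.

We may start this induction from $F=u_j^*$ and $a=jp+1$. Given $N$, we obtain $F_j$, equal to $u_j^*$ plus finitely many bulk and layer terms of orders $jp+1,jp+2,\ldots$, with $L'F_j=O(|y|^{-N-3})$. The individual terms do not depend on $N$.

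{\it Step 4: improving the decay.} Let $0\le a\le N$ and $b=a+\alpha/2$. Let $F$ vanish outside $K$, with $F=O(|y|^{-a})$ and $L'F=O(|y|^{-N-3})$ in $K$. We claim that there are constants $c_j$ with
\begin{equation}\label{step}
\hat F:=F-\sum_{a\le jp<b}c_jF_j=O(|y|^{-b}).
\end{equation}

Take $\zeta$ and $\sigma$ from Section~\ref{sec:points}, for the ball $B(y,R/16)$. Since all moments are finite, Dynkin's formula gives
\begin{equation}\label{local2}
F(y)=\e_y(\zeta F)(Z'_\sigma)+O(R^{-a-1}).
\end{equation}
By Lemma~\ref{lem:points}(a), $|F(y)|\le C|y|^{-a-\alpha}(1+\delta(y))^\alpha$. Put $\cE(f)=\sum_z(F\,Df-f\,L'F)(z)$. An annular atom $f$ of size $r$ has $|Df|\le C(1+\delta)^{-2}$ by \eqref{taylor}, and points outside $r/4\le|z|\le4r$ contribute negligibly. Since $\alpha<1$, we get
$$
|\cE(f)|\le Cr^{1-a-\alpha}.
$$

For finite sums of annular atoms, summation by parts gives $\cE(f)=-\frac12\sum_zF\Delta f$. Let $\psi$, $\phi$ and $a_j$ be as in Section~\ref{sec:av}. Since $\phi(z)=O(|z|^{-p})$, truncation at infinity yields
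$$
R^{-2}\sum_zF(z)\psi(z/R)=\cE(\phi(\cdot/R)).
$$
For $jp<b$ the series $\cE(u_j)$ converges, and we put $c_j=c_\Lambda\cE(u_j)$. By \eqref{gK}, $|\phi-\sum_{jp<b}a_ju_j|\le C|z|^b$. After dilation by $R$, the piece of this difference at scale $r$ is $CR^{-b}r^{b-1}$ times an annular atom. As $\sum_{r\ge r_*}r^{b-a-\alpha}<\infty$, we obtain
$$
R^{-2}\sum_z\Big(F-\sum_{jp<b}c_ju_j^*\Big)(z)\,\psi(z/R)=O(R^{-b}).
$$

Since $F=O(|y|^{-a})$, this forces $c_j=0$ for $jp<a$. For the other $j$ we have $F_j-u_j^*=O(|y|^{-b})$. So the averages of $\hat F$ are $O(R^{-b})$, and $\hat F$ also satisfies \eqref{local2}. If $|y|^b\hat F(y)$ were unbounded, we could choose points as in \eqref{select} with $q=b$. Lemma~\ref{lem:points}(c) would then give $M=o(M)$. This proves \eqref{step}.

Start from $F=G(x,\cdot)$ and $a=0$, and apply \eqref{step} repeatedly until $b>N$. This gives
$$
G(x,\cdot)=\sum_{jp\le N}c_jF_j+o(|y|^{-N}).
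$$
The leading terms $u_j^*$ have distinct orders, so the $c_j$ do not depend on $N$. Collecting terms of equal order completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:wedge}(b)}
Here $p=2$, $p_2=4$ and $Q=0$. The walk is invariant under rotation by $\pi/2$, so $\ell$ takes the same value on both sides of $K_\varphi$. Hence $W=\ell W_\varphi$, where $W_\varphi$ is the rotated copy of a fixed continuous function that is symmetric about the bisector.

Let $E_k$ be the set of $\varphi\in(0,\pi/8)$ for which there are $A,B\in[-k,k]$ with
$$
|G_{K_\varphi}(x,y)-Au^*_\varphi(y)-BW_\varphi(y)|\le k\,\eps(|y|)|y|^{-3}
$$
at all lattice points $y$ of the given sector with $|y|\ge k$. It suffices to show that each $E_k$ is nowhere dense.

If not, there is $\varphi_0$ with rational tangent and a sequence in $E_k$ strictly decreasing to $\varphi_0$. We may assume that $A$ and $B$ converge along it. Let $\nu_1$ and $\nu_2$ be the inner normals of $K_{\varphi_0}$ on the sides $\arg z=\varphi_0$ and $\arg z=\varphi_0+\pi/2$. The sets $K_\varphi\cap\Lambda$ converge pointwise to the set of lattice points of
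$$
\tilde K=\{z\cdot\nu_1>0,\ z\cdot\nu_2\ge0\}.
$$
All these sets lie in the upper half-plane. So, by dominated convergence, the Green functions converge to the Green function $\tilde G$ of $\tilde K$. Thus, in the sector,
\begin{equation}\label{sym}
\tilde G(x,y)=Au^*_{\varphi_0}(y)+BW_{\varphi_0}(y)+o(|y|^{-3}).
\end{equation}

We have $\Lambda\cdot\nu_1=\Lambda\cdot\nu_2=h\Z$ for some $h>0$. Translation by $h\nu_2$ maps $\tilde K\cap\Lambda$ onto $K_{\varphi_0}\cap(\Lambda+h\nu_2)$, and the new coset has the same projections $h\Z$. Corollary~\ref{cor:convex} for this coset gives
$$
\tilde G(x,y)=c_\Lambda\tilde V\big(u^*_{\varphi_0}(y)+h\,\nu_2\cdot\nabla u^*_{\varphi_0}(y)+\ell W_{\varphi_0}(y)\big)+o(|y|^{-3}).
$$
Here $\tilde V>0$, because a staircase path along the diagonal leads from $x$ arbitrarily deep into the cone.

In the coordinates $t_i=y\cdot\nu_i$, the function $\nu_2\cdot\nabla u^*_{\varphi_0}$ is a non-zero multiple of $t_1(t_1^2-3t_2^2)|y|^{-6}$. It is not symmetric in any sector around the bisector. The given sector contains such a sector, so this contradicts \eqref{sym}.\qed

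\begin{thebibliography}{99}
\bibitem{Ado} V. Adolfsson, $L^2$-integrability of second-order derivatives for Poisson's equation in nonsmooth domains, \emph{Math. Scand.} 70 (1992).
\bibitem{BS} R. Ba\~nuelos and R. G. Smits, Brownian motion in cones, \emph{Probab. Theory Related Fields} 108 (1997).
\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, \emph{J. Funct. Anal.} 22 (1976).
\bibitem{CFR} F. Chapon, \'E. Fusy and K. Raschel, Polyharmonic functions and random processes in cones, \emph{Proceedings of AofA} (2020).
\bibitem{Dahl} B. Dahlberg, Estimates of harmonic measure, \emph{Arch. Rational Mech. Anal.} 65 (1977).
\bibitem{DTW} D. Denisov, A. Tarasov and V. Wachtel, Expansions for random walks conditioned to stay positive, arXiv:2401.09929.
\bibitem{DW15} D. Denisov and V. Wachtel, Random walks in cones, \emph{Ann. Probab.} 43 (2015).
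\bibitem{DW21} D. Denisov and V. Wachtel, Random walks in cones revisited, arXiv:2112.10244.
\bibitem{DRTW} J. Duraj, K. Raschel, P. Tarrago and V. Wachtel, Martin boundary of random walks in convex cones, \emph{Ann. H. Lebesgue} 5 (2022), 559--609.
\bibitem{DuW} J. Duraj and V. Wachtel, Green function of a random walk in a cone, arXiv:1807.07360.
\bibitem{ENR} A. Elvey Price, A. Nessmann and K. Raschel, Logarithmic terms in discrete heat kernel expansions in the quadrant, arXiv:2309.15209.
\bibitem{FU} Y. Fukai and K. Uchiyama, Potential kernel for two-dimensional random walk, \emph{Ann. Probab.} 24 (1996).
\bibitem{GM} D. G\'erard-Varet and N. Masmoudi, Homogenization in polygonal domains, \emph{J. Eur. Math. Soc.} 13 (2011).
\bibitem{HRT} V. H. Hoang, K. Raschel and P. Tarrago, Constructing discrete harmonic functions in wedges, arXiv:2012.08947.
\bibitem{JK} D. Jerison and C. Kenig, Boundary behavior of harmonic functions in non-tangentially accessible domains, \emph{Adv. Math.} 46 (1982).
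\bibitem{JiK} J. Jiang and T. Kennedy, The difference between a discrete and continuous harmonic measure, arXiv:1506.04313.
\bibitem{Ken} T. Kennedy, The first order correction to the exit distribution for some random walks, arXiv:1509.01616.
\bibitem{Kon} V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, \emph{Trudy Moskov. Mat. Obshch.} 16 (1967).
\bibitem{Lai} T. L. Lai, Asymptotic moments of random walks with applications to ladder variables and renewal theory, \emph{Ann. Probab.} 4 (1976).
\bibitem{Sieg} D. Siegmund, Corrected diffusion approximations in certain random walk problems, \emph{Adv. Appl. Probab.} 11 (1979).
\bibitem{Spitzer} F. Spitzer, \emph{Principles of Random Walk}, 2nd ed., Springer, 1976.
\bibitem{Stone} C. Stone, On characteristic functions and renewal theory, \emph{Trans. Amer. Math. Soc.} 120 (1965).
\bibitem{Tar} A. Tarasov, Asymptotic expansions for random walks conditioned to stay positive with arbitrary endpoints, arXiv:2610.33612.
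\bibitem{U98} K. Uchiyama, Green's functions for random walks on $\Z^N$, \emph{Proc. London Math. Soc.} 77 (1998).
\bibitem{Var} N. Th. Varopoulos, Marches al\'eatoires et th\'eorie du potentiel dans les domaines lipschitziens, \emph{C. R. Math.} 337 (2003), 615--618.
\bibitem{Will} J. A. Williamson, Random walks and Riesz kernels, \emph{Pacific J. Math.} 25 (1968).
\end{thebibliography}

\end{document}
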